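\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}[1]{\mathsf{E}\left[#1\right]}

\begin{document}

\title{Approximating the Hypercube by Random Overlapping Communities: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why can a union of random communities imitate the spectrum of the hypercube? The Random Overlapping Communities (ROC) theorem of Petti and Vempala says that, for every $k$, some ROC family matches the first $k$ normalized closed walk counts of the hypercube sequence. We give a short, self-contained proof. The difficulty is to show that $1,1,4,27,248,\dots$ is a moment sequence. This is equivalent to the free infinite divisibility of the normal distribution, and the earlier valid proofs known to us use complex analysis. We prove it by a one-paragraph induction in which Gaussian quadrature writes the norm of the next orthogonal polynomial as a sum of squares. The argument also shows that $\lfloor k/4\rfloor$ community types are necessary and sufficient for $k\ge4$.
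\end{abstract}

\section{Introduction}

Can a random graph with a description of constant size stand in for a large hypercube? The hypercube is too sparse for graphons, and its degree is too large for local limits. Petti and Vempala \cite{PV} proposed to compare such graphs by their numbers of closed walks, which are the moments of the spectrum. They introduced a random graph model for this purpose, and their main theorem says that it matches the hypercube to any fixed order. We prove this theorem using a count of plane trees, a power series identity, and the spectral theorem for symmetric matrices.

\paragraph{The model.}
A \emph{ROC family} $\D=(\mu,a)$ consists of an exponent $a\in[0,1]$ and a distribution $\mu$ on finitely many \emph{types} $(m_i,q_i,\beta_i)$. Here $m_i>0$, $\beta_i\in\{0,1\}$, and the $q_i\in[0,1]$ are not all zero. Type $i$ has probability $\mu_i>0$, and $x$ is defined by $1/x=\sum_i 2^{\beta_i}\mu_i m_i^2q_i$.

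\begin{center}
\fbox{\parbox{0.93\textwidth}{
{\bf ROC$(n,d,\D)$.} On $n$ vertices, take the union of $\lfloor xnd^{1-2a}\rfloor$ independent \emph{communities}. Each draws a type $i$ from $\mu$ and then makes the following choices independently.
\begin{itemize}
\item If $\beta_i=0$, each vertex becomes a member with probability $m_id^a/n$, and each pair of members is joined with probability $q_i$.
\item If $\beta_i=1$, each vertex becomes a member with probability $2m_id^a/n$ and picks one of two sides uniformly. Each pair on opposite sides is joined with probability $q_i$.
\end{itemize}}}
\end{center}

\noindent An edge placed by several communities may be kept once or with multiplicity. All our results hold under both conventions.

\paragraph{The theorem.}
Let $W_j(G)$ be the number of closed $j$-walks in $G$. For the hypercube with $n$ vertices and degree $d$, the ratio $W_j/(nd^{j/2})$ tends to
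\[
h_j=\begin{cases}(j-1)!! & j\text{ even}\\ 0& j\text{ odd}\end{cases}
\]
(Lemma~\ref{cube}). In the language of \cite{PV}, the following theorem says that the limit of the hypercube sequence is \emph{totally $k$-achievable}. The range of degrees is the full range required there.

\begin{theorem}\label{main}
For every $k\ge3$ there is a ROC family $\D=(\mu,1/2)$ with the following property. If $d\to\infty$, $d=o(n^{2/k})$ and $G\sim ROC(n,d,\D)$, then
\[
\frac{\E{W_j(G)}}{nd^{j/2}}\longrightarrow h_j\qquad\text{for all }3\le j\le k.
\]
\end{theorem}

\paragraph{Previous approaches.}
We keep the plan of \cite{PV}: express walk counts through cycle counts, find the cycle counts that the hypercube requires, and take the community sizes from a measure with these moments. In \cite{PV} the first step uses cycle permutations, an enumeration of generalized Dyck paths, and a case analysis of community labels. The second uses locally regular graphs and the enumeration of connected chord diagrams, whose numbers are $1,1,4,27,248,\dots$ \cite{Rio,NW}. The third uses growth estimates for these numbers, a log-convexity criterion, and the truncated Stieltjes moment problem. That criterion does not give the required positivity (Appendix~\ref{gap}).

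The positivity is nevertheless a known theorem. Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS} observed that it is equivalent to the free infinite divisibility of the normal distribution. They discuss several combinatorial approaches, but their proof is analytic and goes through the Cauchy transforms of the Askey--Wimp--Kerov distributions. Arizmendi and Belinschi \cite{AB} gave a second proof, which conformally inverts the Cauchy transforms of the ultraspherical distributions and passes to a limit. Both use the Bercovici--Voiculescu characterization of free infinite divisibility. Later analytic refinements include \cite{HST,HU}. The simplest complete proof of Theorem~\ref{main} that we can assemble from the literature combines the first two steps of \cite{PV} with one of these arguments.

\paragraph{Our approach.}
The new step is the proof of positivity (Lemma~\ref{positive}). Positivity up to a given degree yields a quadrature rule. Evaluating the chord diagram recurrence with this rule yields positivity in the next degree, because all off-diagonal terms vanish. We have not seen this induction elsewhere.

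The other ingredients are standard, and we include their proofs. The tree count is the moment method used for sample covariance matrices \cite[Chapter~3]{BS}. It leads to the relation between moments and free cumulants \cite{Spe}. The spectral construction of Gaussian quadrature is classical \cite{GW}.

\paragraph{Organization.}
Section~\ref{sec:cube} computes the walk counts of the hypercube, and Section~\ref{sec:walks} those of ROC graphs. Section~\ref{sec:achieve} proves positivity and completes the proof of Theorem~\ref{main}. Section~\ref{sec:disc} gives two by-products that the proof does not need.

\section{The limit of the hypercube sequence}\label{sec:cube}

We first recall the computation of the limit from \cite{PV}.

\begin{lemma}[hypercube limit]\label{cube}
The $d$-dimensional hypercube $Q_d$ satisfies $W_j(Q_d)/(2^dd^{j/2})\to h_j$.
\end{lemma}

\begin{proof}
List the coordinates that a walk flips. The closed $j$-walks from a given vertex become the words of length $j$ on $d$ letters in which every letter occurs an even number of times. For odd $j$ there are none. For even $j$, there are $O(d^{j/2-1})$ with fewer than $j/2$ distinct letters. Each of the others pairs up the $j$ positions and gives the pairs distinct letters, which can be done in $(j-1)!!\,d(d-1)\cdots(d-j/2+1)$ ways.
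\end{proof}

Next we write this limit in the form that ROC graphs will produce. All power series are formal.

\begin{definition}[target cycle counts]\label{kappa}
Let $\kappa_2=1$ and
\begin{equation}\label{rec}
\kappa_\ell=\frac{\ell-2}{2}\sum_{i=2}^{\ell-2}\kappa_i\kappa_{\ell-i}\qquad(\ell\ge3).
\end{equation}
The terms of odd index vanish, and those of even index are $1,1,4,27,248,\dots$.
\end{definition}

\begin{lemma}\label{series}
The solution of $M=1+\sum_{\ell\ge2}\kappa_\ell(zM)^\ell$ is $M(z)=\sum_{j\ge0}h_jz^j$, where $h_0=1$.
\end{lemma}

\begin{proof}
The equation determines the coefficients of $M$ one at a time, so it has a unique solution. For $K(y)=\sum_\ell\kappa_\ell y^\ell$, recurrence \eqref{rec} reads $K=y^2+yKK'-K^2$, that is, $K(1+K-yK')=y^2$. Substitute $y=zM$, so that $K(y)=M-1$, and cancel a factor $M$:
\[
(M-1)\bigl(1-zK'(y)\bigr)=z^2M.
\]
Differentiating $y=z(1+K(y))$ with respect to $z$ gives $y'\bigl(1-zK'(y)\bigr)=M$. Comparing the two equations, we get $M-1=z^2y'=z^2(zM)'$. So the coefficients $w_j$ of $M$ satisfy $w_0=1$, $w_1=0$ and $w_j=(j-1)w_{j-2}$, as do the $h_j$.
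\end{proof}

\section{Closed walks in ROC graphs}\label{sec:walks}

Define the \emph{cycle counts} of a ROC family by
\begin{equation}\label{cdef}
c_1=0,\qquad c_2=1,\qquad c_\ell=x\sum_i\mu_i\bigl(1+(-1)^\ell\beta_i\bigr)(m_iq_i)^\ell\quad(\ell\ge3).
\end{equation}
For distinct vertices $v_1,\dots,v_\ell$, a given community places all of $v_1v_2,\dots,v_{\ell-1}v_\ell,v_\ell v_1$ with probability exactly
\begin{equation}\label{cycleprob}
\frac{c_\ell}{x}\left(\frac{d^a}{n}\right)^{\ell}.
\end{equation}
For $\ell=1$ this says that there are no loops, and for $\ell=2$ it is the definition of $x$. For $\ell\ge3$, note that a cycle can be split between two sides in two ways if it is even and in none if it is odd.

\begin{theorem}\label{walks}
Let $\D=(\mu,1/2)$, and define $M(z)=\sum_j w_jz^j$ by
\begin{equation}\label{functional}
M=1+\sum_{\ell\ge2}c_\ell(zM)^\ell.
\end{equation}
If $j\ge3$, $d\to\infty$ and $d^{j/2}=o(n)$, then $G\sim ROC(n,d,\D)$ has $\E{W_j(G)}=(w_j+o(1))\,nd^{j/2}$.
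\end{theorem}

\noindent By \eqref{functional}, $w_j$ equals $c_j$ plus a polynomial in $c_2,\dots,c_{j-1}$.

\begin{proof}
First keep edges with multiplicity. A \emph{route} is a sequence $v_0,u_1,v_1,\dots,u_j,v_j=v_0$ of vertices $v_i$ and communities $u_i$. It is \emph{present} if each $u_i$ places the edge $v_{i-1}v_i$. Thus $W_j(G)$ is the number of present routes. A route is a closed walk of length $2j$ in the complete bipartite graph between vertices and communities, and it traces a connected subgraph $H$. Two routes have the same \emph{shape} if they differ by renaming vertices and communities. The number of shapes is bounded in terms of $j$.

\medskip\noindent\emph{Only trees contribute.}
Suppose $H$ has $b$ nodes and $e$ edges, and let $g=e-b+1\ge0$. The nodes can be named in $O(n^b)$ ways. Each edge of $H$ requires a vertex to be a member of a community. Given the types, these events are independent and have probability $O(\sqrt d/n)$. So the expected number of namings for which all the memberships hold is
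\begin{equation}\label{bound}
O\bigl(n^b(\sqrt d/n)^e\bigr)=O\bigl(n^{1-g}d^{e/2}\bigr).
\end{equation}
If $g\ge1$, this is $O(d^j)=o(nd^{j/2})$, since $e\le2j$. If $g=0$, then $H$ is a tree and the route crosses each edge at least twice. Hence $e\le j$, and \eqref{bound} is $o(nd^{j/2})$ unless $e=j$. The shapes that remain cross each edge of a tree exactly twice. They are the depth-first traversals of the rooted plane trees with $j$ edges, with communities at the odd depths.

\medskip\noindent\emph{Counting the trees.}
Fix such a tree, with $U$ communities. It has $(1+o(1))\,n^{j+1}x^U$ namings. The traversal is present exactly when each community places the cycle through its neighbors in the tree, in their cyclic order. The communities are independent and their degrees sum to $j$, so by \eqref{cycleprob} this has probability $x^{-U}(\sqrt d/n)^j\prod_u c_{\deg u}$. The tree therefore contributes $(1+o(1))\,nd^{j/2}$ times its \emph{weight} $\prod_u c_{\deg u}$.

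In a tree with at least one edge, delete the first child of the root. If this community has degree $\ell$, we remove $\ell$ edges and a factor $c_\ell$, and we are left with an ordered list of $\ell$ arbitrary plane trees rooted at its neighbors. So the generating function of the weights satisfies \eqref{functional}, and the trees with $j$ edges have total weight $w_j$.

\medskip\noindent\emph{Repeated edges.}
Keeping each edge once lowers $W_j(G)$ by at most the number of present routes in which some edge $v_{i-1}v_i$ is also placed by a community $u'\ne u_i$. We have already bounded the routes for which $H$ is not a tree. If $H$ is a tree, its union with the path $v_{i-1}u'v_i$ is connected, contains a four-cycle, and has at most $j+2\le2j$ edges. There are boundedly many such configurations up to renaming, and each contributes $O(d^j)=o(nd^{j/2})$ by \eqref{bound}.
\end{proof}

\section{Achieving the hypercube limit}\label{sec:achieve}

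It remains to find a family with $c_\ell=\kappa_\ell$ for $2\le\ell\le k$. Since the $c_\ell$ are moments, this is a question of positivity.

\subsection{The positivity lemma}

\begin{lemma}[positivity]\label{positive}
Let $L$ be the linear functional on $\R[t]$ with $L(t^j)=\kappa_{j+2}$. Then $L(f^2)>0$ for every nonzero $f\in\R[t]$.
\end{lemma}

The proof uses Gaussian quadrature. Let $P_r$ be the space of real polynomials of degree less than $r$.

\begin{lemma}[Gaussian quadrature]\label{gauss}
Let $r\ge1$, and suppose that $L(f^2)>0$ for all nonzero $f\in P_r$. Then there are distinct reals $\theta_1,\dots,\theta_r$ and weights $\lambda_1,\dots,\lambda_r>0$ such that
\begin{equation}\label{quad}
L(f)=\sum_{i=1}^r\lambda_if(\theta_i)\qquad\text{whenever }\deg f\le2r-1.
\end{equation}
\end{lemma}

\begin{proof}
Give $P_r$ the inner product $\langle f,g\rangle=L(fg)$, and define a self-adjoint operator $J$ on $P_r$ by $\langle Jf,g\rangle=L(tfg)$. Then $Jf=tf$ when $\deg f<r-1$, so $J^i1=t^i$ for $i<r$. Every monomial of degree at most $2r-1$ is $t^it^j$ or $t\cdot t^it^j$ with $i,j<r$. Hence $L(f)=\langle f(J)1,1\rangle$ for $\deg f\le2r-1$. Expanding $1$ in an orthonormal eigenbasis of $J$ gives \eqref{quad} with $\lambda_i\ge0$. If fewer than $r$ distinct points had positive weight, some nonzero $f\in P_r$ would vanish on all of them and have $L(f^2)=0$.
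\end{proof}

\begin{proof}[Proof of Lemma~\ref{positive}]
Define $L\otimes L$ on $\R[s,t]$ by $s^it^j\mapsto L(t^i)L(t^j)$. For every polynomial $f$,
\begin{equation}\label{key}
L(f)=f(0)+\frac12\,(L\otimes L)\left(\frac{f'(s)-f'(t)}{s-t}\right).
\end{equation}
Indeed, for $f=1$ this says $\kappa_2=1$. For $f=t^j$ with $j\ge1$, the quotient is $j\sum_{i=0}^{j-2}s^it^{j-2-i}$, and \eqref{key} is \eqref{rec} with $\ell=j+2$.

We prove the lemma for $f\in P_r$ by induction on $r$. The case $r=1$ holds since $L(1)=1$. Assume it for $P_r$, take the rule \eqref{quad}, and let $p(t)=\prod_{i=1}^r(t-\theta_i)$. The polynomial
\[
F(s,t)=\frac{p(s)p'(s)-p(t)p'(t)}{s-t}
\]
has degree $2r-2$, so \eqref{quad} applies to it in each variable. We have $F(\theta_i,\theta_j)=0$ for $i\ne j$, and $F(\theta_i,\theta_i)=(pp')'(\theta_i)=p'(\theta_i)^2$. Therefore \eqref{key} with $f=p^2$ gives
\begin{equation}\label{squares}
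L(p^2)=p(0)^2+\sum_{i=1}^r\lambda_i^2\,p'(\theta_i)^2>0,
\end{equation}
as the roots of $p$ are simple. Also $L(pg)=0$ for $g\in P_r$, by \eqref{quad}. A nonzero $f\in P_{r+1}$ has the form $\alpha p+g$ with $\alpha\in\R$ and $g\in P_r$ not both zero, and so $L(f^2)=\alpha^2L(p^2)+L(g^2)>0$.
\end{proof}

\subsection{Choosing the communities}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $r\ge2$ with $2r+1\ge k$. By Lemmas~\ref{positive} and~\ref{gauss},
\[
\kappa_\ell=\sum_{i=1}^r\lambda_i\theta_i^{\ell-2}\quad(3\le\ell\le k),\qquad\sum_{i=1}^r\lambda_i=1.
\]
The set $I=\{i:\theta_i\ne0\}$ is nonempty. Let $q=\sum_{i\in I}\lambda_i\in(0,1]$ and $Z=\sum_{i\in I}\lambda_i/\theta_i^2$. For each $i\in I$, take the bipartite type
\[
(m_i,q_i,\beta_i)=\bigl(|\theta_i|/q,\ q,\ 1\bigr)\qquad\text{with probability}\qquad\mu_i=\frac{\lambda_i}{Z\theta_i^2}.
\]
Then $1/x=2\sum_{i\in I}\mu_i\theta_i^2/q=2/Z$. For even $\ell$ with $4\le\ell\le k$, formula \eqref{cdef} gives
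\[
c_\ell=Z\sum_{i\in I}\mu_i\theta_i^\ell=\sum_{i\in I}\lambda_i\theta_i^{\ell-2}=\kappa_\ell.
\]
Also $c_2=\kappa_2=1$, and $c_\ell=\kappa_\ell=0$ for odd $\ell\ge3$. By Lemma~\ref{series}, the series \eqref{functional} has $w_j=h_j$ for $j\le k$. Since $d=o(n^{2/k})$ implies $d^{j/2}=o(n)$ for all $j\le k$, Theorem~\ref{walks} completes the proof.
\end{proof}

\begin{remark}
For $r=3$ the points are $0,\pm2$, with weights $3/4,1/8,1/8$. This gives the single type $(8,1/4,1)$, which \cite{PV} found for $k=6$. Here $p=t^3-4t$, and \eqref{squares} reads $27-32+16=9+1+1$.
\end{remark}

\section{Discussion}\label{sec:disc}

\subsection{Other sparsity exponents}

The tree count also recovers the limits of the ROC families with $a\ne1/2$, first computed in \cite[Section~3]{PV}.

\begin{theorem}\label{other}
Let $j\ge3$, $d\to\infty$, $d^{(1-a)j+2a-1}=o(n)$ and $G\sim ROC(n,d,(\mu,a))$.
\begin{enumerate}
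\item If $a>1/2$, then $\E{W_j(G)}/(nd^{1+a(j-2)})\to c_j$.
\item If $a<1/2$, then $\E{W_j(G)}/(nd^{j/2})$ tends to the Catalan number $\mathsf{Cat}_{j/2}$ for even $j$, and to $0$ for odd $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis implies $d=o(n)$, so the number of communities tends to infinity. Follow the proof of Theorem~\ref{walks}. If $H$ has $V$ vertices and $U$ communities, then \eqref{bound} becomes
\[
O\bigl(n^{1-g}d^{(1-2a)U+ae}\bigr)=O\bigl(d^{aV+(1-a)U}(d^a/n)^{g-1}\bigr).
\]
If $g\ge1$, this is $O(d^j)=o(nd^{1+a(j-2)})$ because $U,V\le j$, and it is negligible in both cases. If $H$ is the tree of a present route, each community has degree at least two, so $1\le U\le e/2\le j/2$. In particular, the enlarged graphs used for repeated edges still have $U,V\le j$ and are negligible.

A plane tree with $j$ edges contributes $(1+o(1))\,nd^{(1-2a)U+aj}$ times its weight. For $a>1/2$, the exponent $(1-2a)U+ae$ is largest only when $U=1$ and $e=j$. This is a single tree, of weight $c_j$. For $a<1/2$, the exponent is at most $j/2$, with equality only when $e=j$ and every community has degree two. These trees have weight one and are counted by the Catalan equation $M=1+(zM)^2$.
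\end{proof}

\subsection{The number of community types}

Petti and Vempala noted that no single family works for every $k$. The strict inequality in Lemma~\ref{positive} determines how fast the description must grow.

\begin{corollary}
For $k\ge4$, the least number of types in a family satisfying Theorem~\ref{main} is $\lfloor k/4\rfloor$.
\end{corollary}

\begin{proof}
Let $b=\lfloor k/4\rfloor$, and take $r=2b+1$ in the construction. By Lemma~\ref{positive}, $p$ is the only monic polynomial of degree $r$ with $L(pg)=0$ for all $g\in P_r$. Since $L$ vanishes on odd polynomials, $-p(-t)$ is another such polynomial, so $p$ is odd. Its nonzero roots form $b$ pairs $\pm\theta$, and each pair gives one type.

Conversely, a family satisfying Theorem~\ref{main} has $c_\ell=\kappa_\ell$ for $2\le\ell\le k$, by Theorem~\ref{walks}, Lemma~\ref{series} and induction on $\ell$. Suppose it has fewer than $b$ types, and let $f(t)=t\prod_i(t^2-m_i^2q_i^2)$. Then $f^2$ is even, has no constant term, and has degree at most $4b-2\le k-2$. By \eqref{cdef},
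\[
L(f^2)=x\sum_i\mu_i(1+\beta_i)(m_iq_i)^2f(m_iq_i)^2=0,
\]
which contradicts Lemma~\ref{positive}.
\end{proof}

\subsection{An open question}

The induction depends on the special form of \eqref{key}. The ultraspherical distributions of \cite{AB} and the $q$-Gaussian distributions with $0\le q\le1$ \cite{ABBL} are also freely infinitely divisible. Do their free cumulants satisfy an identity like \eqref{squares}?

\appendix

\section{Limitations of log-convexity}\label{gap}

We explain why Lemma~\ref{positive} cannot be replaced by the criterion of \cite[Section~4.1.3]{PV}. That criterion derives positive definiteness of the Hankel matrix $(s_{i+j-1})$ from the inequalities $s_xs_y<s_as_b$ for all indices $a<x\le y<b$. It is applied to $(s_1,s_2,\dots)=(1,1,4,27,248,\dots)$.

As stated, the hypothesis fails for this sequence, since $s_4^2=729>248=s_1s_5$. The argument given for the criterion uses only the inequalities with $a+b=x+y$, which express strict log-convexity. Under that weaker hypothesis the conclusion is false. The sequence $(1,1,2,6,19)$ has strictly increasing ratios $1,2,3,19/6$, but
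\[
\det\begin{pmatrix}1&1&2\\1&2&6\\2&6&19\end{pmatrix}=-1.
\]

\end{document}
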